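\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sol}{L^2_{\mathrm{div}}}
\newcommand{\sF}{\sigma_{\Phi}}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
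\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Continuous spectrum of the Euler equation]{Continuous spectrum of the Euler equation is a solid annulus in every dimension, but the spectral mapping theorem fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_t=e^{tL}$ be the group of the Euler equations linearized about a steady flow on a flat torus. We show that in every dimension $n\geq2$ the continuous spectrum of $G_t$ is a solid annulus outside an explicit countable set of times, and we compute the Fredholm spectrum at the remaining times as well. We then show that in three dimensions the spectral mapping theorem is false. For an explicit trigonometric flow the annulus has positive width, while the continuous spectrum of $L$ lies on the imaginary axis. On a suitable flat $3$-torus the spectral bound of this flow is strictly less than its growth bound.
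\end{abstract}

\keywords{Euler equation, Fredholm spectrum, dynamical spectrum, spectral mapping theorem, growth bound}
\subjclass[2020]{47D06; 76E09; 35Q31}

\maketitle

\section{Background}

An ideal fluid can be unstable to localized shortwave perturbations. Friedlander and Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH} reduced the study of these perturbations to a system of ODEs, the bicharacteristic-amplitude system (BAS). Vishik \cite{V} proved that the top Lyapunov exponent of the BAS gives the essential spectral radius of the linearized evolution $G_t=e^{tL}$. Shvydkoy and Latushkin described the essential spectrum in two dimensions \cite{SL}, and later expressed the Fredholm spectrum of $G_t$ through the dynamical (Sacker--Sell) spectrum of the BAS \cite{SL2}. Our starting point is the note \cite{Sh}, where Shvydkoy deduced from the Hairy Ball Theorem that in three dimensions the dynamical spectrum has no gap. Hence the essential spectrum of $G_t$ is a solid annulus for all but countably many $t$. That argument is not available in even dimensions. In arbitrary dimension connectedness was known on Sobolev spaces of large order, for flows with exponential stretching \cite{S,S2}.

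Two questions were left open in \cite{Sh}. The first is whether the spectral mapping theorem holds in three dimensions. The second is whether the dynamical spectrum is unchanged when the frequency is required to be orthogonal to the velocity. Behind both lies the problem of Latushkin and Vishik \cite{LV}: does the spectrum of $L$ determine the growth rate of $G_t$? They proved that it does in two dimensions. In three dimensions, some shortwave instabilities of vortex columns are known to be matched by unstable eigenvalues \cite{AO}.

In this note we prove the annulus theorem in all dimensions and identify the Fredholm spectrum at every time. We then answer all three questions in the negative by one explicit example.

\section{Technical description of the results}

Let $\T^n=\R^n/\Lambda$, $n\geq2$, be a flat torus, and let $u_0\in C^2$, $u_0\not\equiv0$, solve $(u_0\cdot\n)u_0+\n p=0$, $\n\cdot u_0=0$. Denote its flow by $\f_t$. The linearized system
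\[
w_t=-(u_0\cdot\n)w-(w\cdot\n)u_0-\n q,\qquad \n\cdot w=0,
\]
defines a group $G_t=e^{tL}$ on the complex space $\sol$. The BAS reads
\begin{equation}\label{BAS}
\dot x=u_0(x),\qquad \dot\xi=-\p u_0^\top\xi,\qquad
\dot b=-\p u_0\,b+2(\p u_0\,b\cdot\xi)\,\xi|\xi|^{-2}.
\end{equation}
The first two equations induce a flow $\chi_t$ on $\Omega=\T^n\times\Sph^{n-1}$. The third defines a cocycle $B_t(x,\xi)$ over $\chi_t$ with fibers $F(\xi)=\{b\in\C^n:b\cdot\xi=0\}$. Its dynamical spectrum $\Sigma_B$ consists of those $\lambda\in\R$ for which $e^{-\lambda t}B_t$ has no exponential dichotomy \cite{SS}. It is a compact set, and its extreme points $\mu\le M$ are the least and the greatest Lyapunov exponents. We write $\Sigma_{B^\perp}$, $\mu^\perp$, $M^\perp$ for the same objects over the invariant set $\Omega^\perp=\{u_0(x)\cdot\xi=0\}$. The Fredholm and the Browder essential spectra are denoted by $\sF\subset\se$. Since $G_{-t}=G_t^{-1}$, we state the results for $t>0$.

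Call $t$ \emph{resonant} if for some integer $m\geq1$ the map $\f_{mt}$ is the identity on a nonempty open subset of $\{u_0\neq0\}$. Such a $t$ is a rational multiple of the period of a point from a fixed countable dense subset of $\{u_0\ne0\}$. So there are at most countably many resonant times. For analytic $u_0$ there are none, unless the whole flow is periodic.

Let $\cP_t$ be the open invariant set of points $x$ near which $\f_{mt}=\mathrm{id}$ for some $m\geq1$, and let $m(x)$ be the least such $m$. Let $\Sigma_t$ be the dynamical spectrum of $B$ over $(\T^n\setminus\cP_t)\times\Sph^{n-1}$, understood to be empty if this set is empty.

\begin{theorem}\label{t:annulus}
In every dimension $n\geq2$ one has $\Sigma_B=[\mu,M]$. For every non-resonant $t>0$,
\begin{equation}\label{e:annulus}
\se(G_t)=\sF(G_t)=\{z\in\C: e^{t\mu}\le|z|\le e^{tM}\}.
\end{equation}
For every $t>0$ one has $|\se(G_t)|=|\sF(G_t)|=[e^{t\mu},e^{tM}]$ and
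\begin{equation}\label{e:exact}
\sF(G_t)=\{z:|z|\in e^{t\Sigma_t}\}\ \cup
\bigcup_{x\in\cP_t,\ |\xi|=1}\{z: z^{m(x)}\in\sigma(B_{m(x)t}(x,\xi))\}.
\end{equation}
\end{theorem}

The main point here is the connectedness of $\Sigma_B$. The passage from $\Sigma_B$ to $\sF(G_t)$ goes back to \cite{SL2}, where it rests on Antonevich's isomorphism theorem. We prove the version \eqref{e:exact} directly.

\begin{theorem}\label{t:gen}
For $n\geq 2$ one has $\sF(L)\subset\Sigma_{B^\perp}+i\R$ and $\se(L)\subset[\mu^\perp,M^\perp]+i\R$. If $n=3$, then $\Sigma_{B^\perp}=[\mu^\perp,M^\perp]$.
\end{theorem}

The last identity was obtained in \cite{Sh} for flows with a stagnation point. Together with the inclusion $\Sigma_{B^\perp}\subset\re\se(L)$ from \cite{S}, the theorem gives $\re\se(L)=[\mu^\perp,M^\perp]$ for smooth three-dimensional flows.

To describe the example, put $e=(1,1,1)/\sqrt3$, fix $c\neq0$, and let
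\begin{equation}\label{e:flow}
u_0=e\times\n\psi+c\,e,\qquad \psi=\sin(x_1-x_2)+\sin(x_2-x_3)+\sin(x_3-x_1).
\end{equation}
This is a planar steady flow, whose stream function is an eigenfunction of $\Delta$, plus a constant axial drift. It is defined on each of the tori
\[
\T^3_N=\R^3\big/\,2\pi\big(\Z^3+N^{-1}\Z\,(1,1,1)\big),\qquad N=1,2,\dots
\]
The first of them is the standard torus. Let $s(L)=\sup\re\sigma(L)$ and $\omega(G)=\lim_{t\to\infty}t^{-1}\log\|G_t\|$.

\begin{theorem}\label{t:counter}
For the flow \eqref{e:flow} one has $\Sigma_{B^\perp}=\{0\}$ and $\Sigma_B=[-M,M]$, where $M>0$ does not depend on $N$. For all $N$ and all $t>0$,
\[
\se(L)\subset i\R,\qquad \se(G_t)=\{z: e^{-tM}\le|z|\le e^{tM}\}.
\]
Moreover, there is $\delta\in(0,M)$ with the following properties.
\begin{itemize}
\item[(a)] For every $N\geq1$ the set $\sigma(L)\cap\{\re z>M-\delta\}$ is finite.
\item[(b)] For all large $N$ this set is empty, and $s(L)\le M-\delta<M=\omega(G)$.
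\end{itemize}
\end{theorem}

Thus, already on the standard torus and for every $t>0$, even the closure of $e^{t\sigma(L)}$ misses whole circles contained in $\sigma(G_t)$.

We will use two known facts about a finite-dimensional cocycle $\Phi_t$ over a flow on a compact metric space.
\begin{itemize}
\item[(C1)] The Lyapunov exponents of ergodic measures lie in the dynamical spectrum and include its extreme points \cite{JPS}. In particular, if they are all negative, then $\Phi_t$ decays uniformly exponentially.
\item[(C2)] $\Phi_t$ has no exponential dichotomy if and only if $\Phi_t$ or $(\Phi_t^*)^{-1}$ has a nonzero orbit that is bounded for $t\in\R$ (Ma\~n\'e's lemma, see \cite{CL,S2}).
\end{itemize}

\section{Connectedness of the dynamical spectrum}

For even $n\geq4$ the tangent bundle of $\Sph^{n-1}$ does split, so topology alone cannot exclude a gap. We combine it with the transport of vorticity. The following lemma takes the place of the Hairy Ball Theorem.

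\begin{lemma}\label{l:top}
Let $\cN'\subsetneq\cN\subset\R^n$ be subspaces. Let $E(\xi)\subset\xi^\perp$, $\xi\in\Sph^{n-1}$, be a continuous family of real subspaces with $E(\xi)\cap\cN=\cN'\cap\xi^\perp$ for all $\xi$. Then $\dim E=\dim\cN'$.
\end{lemma}

\begin{proof}
Choose a unit vector $\nu\in\cN$ orthogonal to $\cN'$. For $\zeta$ in the closed unit ball of $\cN^\perp$ put $\xi(\zeta)=\zeta+\sqrt{1-|\zeta|^2}\,\nu$. Then $E(\xi(\zeta))\cap\cN=\cN'$. Hence the orthogonal projections of the spaces $E(\xi(\zeta))$ to $\cN^\perp$ form a vector bundle of rank $\dim E-\dim\cN'$ over the ball. If the rank is positive, this bundle has a continuous unit section $g$. For $|\zeta|=1$ we have $\xi(\zeta)=\zeta$, and so $g(\zeta)\perp\zeta$. Then $g$ maps the ball to itself without a fixed point, contrary to Brouwer's theorem.
\end{proof}

Let $W=\p u_0-\p u_0^\top$ be the vorticity matrix, and let $\pi_\xi$ be the orthogonal projection onto $F(\xi)$. The dual cocycle $C_t=(B_t^*)^{-1}$ has dynamical spectrum $-\Sigma_B$. It is generated by
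\begin{equation}\label{e:dual}
\dot\eta=\p u_0\,\eta-\pi_\xi W\eta,\qquad \eta\in F(\xi),
\end{equation}
because this equation and \eqref{BAS} preserve the constraint $\eta\cdot\xi=0$ and the product $\eta\cdot b$. By Helmholtz's law $\p\f_t^\top(W\circ\f_t)\p\f_t=W$, the spaces $\cN(x)=\Ker W(x)\subset\R^n$ are transported by $\p\f_t$. Therefore
\begin{equation}\label{e:kernel}
C_t(x,\xi)\eta=\p\f_t(x)\eta\qquad\text{for }\eta\in\cN(x)\cap\xi^\perp .
\end{equation}
The right side does not depend on $\xi$.

The compact invariant set $\{\det W=0\}$ is not empty. This is clear for odd $n$. For even $n$ the Pfaffian of $W$ is a constant multiple of the density of the exact form $(du_0^\flat)^{n/2}$, so it has mean zero and vanishes somewhere. Take an ergodic measure on this set and apply the Oseledets theorem to $\p\f_t|_{\cN}$. We obtain a point $x_0$ at which $\cN=\cN(x_0)\neq0$ is a direct sum of subspaces, on each of which $t^{-1}\log|\p\f_t(x_0)\eta|$ has one and the same limit as $t\to\pm\infty$.

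Suppose that $\Sigma_B$ has a gap. Choose $\lambda$ in the corresponding gap of $-\Sigma_B$, different from these finitely many limits. Write $\cN=\cN^s\oplus\cN^u$, collecting the limits below and above $\lambda$. The cocycle $e^{-\lambda t}C_t$ is real, so its dichotomy gives a continuous real splitting $\xi^\perp=E^s(\xi)\oplus E^u(\xi)$ over $x_0$. Both summands are nonzero, since $\Omega$ is connected and there is spectrum on both sides of $\lambda$. They consist of the vectors that decay as $t\to+\infty$ and as $t\to-\infty$, respectively. So \eqref{e:kernel} yields
\[
E^s(\xi)\cap\cN=\cN^s\cap\xi^\perp,\qquad E^u(\xi)\cap\cN=\cN^u\cap\xi^\perp .
\]
If $\cN^s=0$, then Lemma~\ref{l:top} gives $E^s=0$, which is false. Likewise $\cN^u\neq0$. Hence both are proper subspaces of $\cN$, and the lemma gives
\[
n-1=\dim E^s+\dim E^u=\dim\cN^s+\dim\cN^u=\dim\cN .
\]
Thus the skew-symmetric matrix $W(x_0)$ has rank one, which is impossible. This proves that $\Sigma_B=[\mu,M]$.

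\smallskip
Now let $n=3$ and suppose that $\lambda$ lies in a gap of $-\Sigma_{B^\perp}$. The set $\Omega^\perp$ is connected, so over it $e^{-\lambda t}C_t$ has a stable and an unstable line. If $u_0$ vanishes somewhere, we get a line field on $\Sph^2$, which is the contradiction found in \cite{Sh}.

Otherwise, consider the compact invariant set where $p+|u_0|^2/2$ is maximal. On it $Wu_0=-\n(p+|u_0|^2/2)=0$. For $\xi\perp u_0$ the skew form $W$ on the plane $\xi^\perp$ then has a kernel, and so it vanishes. Hence $C_t=\p\f_t$ on that plane, by \eqref{e:dual}. At an Oseledets regular point of this set the exponents of $\p\f_t$ are $-\ell,0,\ell$, where $0$ belongs to $u_0$. Taking for $\xi^\perp$ the planes spanned by $u_0$ and one of the other two Oseledets directions, we find that $\lambda$ lies strictly between $-\ell$ and $0$, and also strictly between $0$ and $\ell$. This contradiction shows that $\Sigma_{B^\perp}=[\mu^\perp,M^\perp]$.

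\section{Fredholm spectra of the group and of the generator}

Let $\fA$ be the $C^*$-algebra on $L^2(\T^n;\C^n)$ generated by continuous matrix functions, smooth $0$-homogeneous Fourier multipliers and compact operators. We recall its symbol calculus, see \cite{See} and \cite[Section~4]{S}. The symbol map $A\mapsto a$ identifies $\fA$ modulo compact operators with the continuous matrix functions on $\Omega$. Let $X$ be a divergence-free $C^2$ field with associated flows $\f_t$, $\chi_t$, and let $S_tw=w\circ\f_{-t}$. Then $S_{-t}AS_t$ belongs to $\fA$, is norm continuous in $t$, and has symbol $a\circ\chi_t$. (Two derivatives suffice, since linearizing a $C^2$ change of variables alters a singular kernel by a weakly singular one.) So the group generated by $-X\cdot\n+A$ has the form
\begin{equation}\label{e:egorov}
U_t=S_tR_t,\qquad \dot R_t=S_{-t}AS_tR_t,\qquad R_t\in\fA,
\end{equation}
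and the symbol of $R_t$ is the cocycle $\Phi_t$ defined by $\dot\Phi_t=(a\circ\chi_t)\Phi_t$, $\Phi_0=I$.

Let $\Pi$ be the Leray projection and $\Gamma=I-\Pi$. The Euler equation corresponds to $X=u_0$ and
\begin{equation}\label{e:A}
A=(\Gamma-\Pi)\,\p u_0\,\Pi-\Pi\,\p u_0^\top\,\Gamma .
\end{equation}
Indeed, $-u_0\cdot\n+A$ equals $L$ on $\sol$ and equals $-\Gamma(u_0\cdot\n)$ on gradients. Its cocycle is $B_t\oplus1$, where the second summand sends $\xi/|\xi|$ to $\xi(t)/|\xi(t)|$. Replacing $A$ by $-A^*$ replaces $G_t$ by $(G_t^*)^{-1}$ and $B_t$ by $C_t$. So all arguments below apply equally to the adjoints.

Let $w_j$ be a weakly null sequence of unit vectors. Along a subsequence, $\langle Aw_j,w_j\rangle\to\int_\Omega\tr(a\,d\nu)$ for all $A\in\fA$. Here $\nu$ is a nonnegative matrix measure with $\tr\nu(\Omega)=1$, the defect measure of G\'erard and Tartar \cite{Ge,Ta}. We call $w_j$ \emph{singular} for a closed operator if that operator sends it to $0$ in norm. An operator has no singular sequence if and only if it has closed range and finite-dimensional kernel.

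\begin{lemma}\label{l:defect}
\begin{itemize}
\item[(a)] If $A\in\fA$ and $Aw_j\to0$, then $\nu$ vanishes on the set where $a$ is injective.
\item[(b)] If $X\cdot\n w_j$ is bounded in $L^2$, then $\nu$ is carried by $\{X\cdot\xi=0\}$.
\item[(c)] Suppose that $U_tw_j-\zeta_jw_j\to0$ for some $t>0$ and $|\zeta_j|=1$. This holds in particular if $(-X\cdot\n+A-i\tau_j)w_j\to0$ with $\tau_j\in\R$. Then $\nu$ vanishes on every compact invariant set $\cK$ over which $\Phi$ has an exponential dichotomy.
\end{itemize}
If $w_j\in\sol$, it suffices to check the conditions on $a$ and $\Phi$ on the fibers $F(\xi)$.
\end{lemma}

\begin{proof}
Part (a) follows from $\int\tr(a^*a\,d\nu)=0$. For (b), apply (a) to $(1-\Delta)^{-1/2}X\cdot\n$ and use Rellich's theorem. By \eqref{e:egorov}, the defect measure of $U_sw_j$ is $(\chi_s)_*(\Phi_s\nu\Phi_s^*)$. In case (c) it equals $\nu$ for all $s\in t\Z$, whence
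\[
2\tr\nu(\cK)=\int_{\cK}\tr\big((\Phi_s^*\Phi_s+\Phi_{-s}^*\Phi_{-s})\,d\nu\big).
\]
By the dichotomy, $\Phi_s^*\Phi_s+\Phi_{-s}^*\Phi_{-s}\geq3$ on $\cK$ for large $s$. So $\nu(\cK)=0$. Finally, $\Gamma w_j=0$ implies $\nu=\pi_\xi\nu\pi_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:annulus}]
We first prove \eqref{e:exact}. Let $z\neq0$ lie outside its right side, and let $\nu$ be the defect measure of a singular sequence for $G_t-z$. By Lemma~\ref{l:defect}(c), $\nu$ vanishes over $\T^n\setminus\cP_t$. If $x\in\cP_t$, $m=m(x)$, and $\beta$ is a cutoff supported close to $x$, then $\beta(R_{mt}-z^m)w_j\to0$. So $\nu$ vanishes near $x$ by Lemma~\ref{l:defect}(a). Thus $\nu=0$, a contradiction. The adjoint is treated in the same way, and so $G_t-z$ is Fredholm.

For the converse we use wave packets. Given $(x,\xi)\in\Omega$ and a unit vector $b\in F(\xi)$, there is a weakly null sequence of unit vectors $f_j\in\sol$ with defect measure $bb^*\delta_{(x,\xi)}$. Then $\|G_sf_j\|\to|B_s(x,\xi)b|$, and $G_sf_j$ concentrates at $\f_s(x)$. Packets concentrating at distinct points are asymptotically orthogonal.

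Let $\lambda\in\Sigma_t$ and $|z|=e^{\lambda t}$. By (C2), passing to the adjoint if necessary, there are $x_0\notin\cP_t$, $\xi$ and a unit vector $b$ with $|B_s(x_0,\xi)b|\le Ce^{\lambda s}$ for all $s\in\R$. Fix an integer $J$. Since $\f_{(2J)!\,t}$ is not the identity near $x_0$, there is $x$ close to $x_0$ such that for $|k|\le J$ the points $\f_{kt}(x)$ are distinct and $|B_{kt}(x,\xi)b|\le2C|z|^k$. Put
\[
g_j=\sum_{|k|<J}(1-|k|/J)\,z^{-k}G_{kt}f_j .
\]
Then $g_j\rightharpoonup0$, $\liminf\|g_j\|\geq1$ and $\limsup\|(z^{-1}G_t-1)g_j\|^2\le8C^2/J$. As $J$ is arbitrary, $G_t-z$ has no left inverse modulo compact operators.

Next let $x_0\in\cP_t$ and $m=m(x_0)$. Let $V$ be the component of $x_0$ in the interior of the fixed set of $\f_{mt}$. It is invariant under the flow. A nontrivial homeomorphism of finite order of a connected manifold has a nowhere dense fixed set \cite{New}. Hence the points $x$ of exact $\f_t$-period $m$ are dense in $V$. If $B_{mt}(x,\xi)b=z^mb$ at such a point, then $\sum_{k=0}^{m-1}z^{-k}G_{kt}f_j$ is, after normalization, singular for $G_t-z$. Since eigenvalues vary continuously and $\sF$ is closed, the values of $z$ coming from $x_0$ also lie in $\sF(G_t)$. This proves \eqref{e:exact}.

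In particular, $\sF(G_t)$ lies in the annulus \eqref{e:annulus}. Both components of the complement of the annulus meet the resolvent set, so by the analytic Fredholm theorem $\se(G_t)$ lies in the annulus too.

Let $\lambda\in[\mu,M]=\Sigma_B$, and let $(x,\xi)$ carry a bounded orbit given by (C2) for $e^{-\lambda s}B_s$. If $x\notin\cP_t$, then $\lambda\in\Sigma_t$. If $x\in\cP_t$, then $B_{m(x)t}(x,\xi)$ has an eigenvalue of modulus $e^{\lambda m(x)t}$. In both cases $e^{\lambda t}\in|\sF(G_t)|$. Finally, if $t$ is not resonant, then $\cP_t$ is the interior of $\{u_0=0\}$, and $B_s=I$ over its closure. So $x\in\cP_t$ forces $\lambda=0$, and then $0\in\Sigma_t$ because $\cP_t$ has a boundary point. Thus $\Sigma_t=[\mu,M]$, and \eqref{e:annulus} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
If $w_j$ is singular for $L-z$, then $u_0\cdot\n w_j$ is bounded, so $\nu$ is carried by $\Omega^\perp$. By Lemma~\ref{l:defect}(c) this forces $\re z\in\Sigma_{B^\perp}$. The same holds for the adjoint, which gives the first inclusion. The half-planes $\re z>M^\perp$ and $\re z<\mu^\perp$ meet the resolvent set, which gives the second. Connectedness for $n=3$ was proved in the previous section.
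\end{proof}

\section{A flow with triangular cells}

In this section we analyze the BAS of the flow \eqref{e:flow}. The instability we find is the triangular instability studied by Le Diz\`es and Eloy \cite{LE} for a vortex of constant vorticity. What matters for us is that all unstable Floquet multipliers are negative and that the period of the streamlines has no critical points.

Rotate the coordinates so that $e=e_3$, and rescale space and time by constant factors. Then, with a new $c\neq0$,
\[
u_0=v+ce_3,\qquad v=e_3\times\n\psi,\qquad \psi=\sum_{j=1}^3\sin\theta_j,\qquad\theta_j=k_j\cdot x,
\]
where the $k_j$ are horizontal unit vectors with zero sum. They generate the horizontal wave vectors of $\T^3_N$, for every $N$. So $v$ lives on a fixed two-dimensional torus on which the least positive eigenvalue of $-\Delta$ is $1$. The cocycle $B$ does not depend on $c$, $x_3$ or $N$. From now on $\f_t$ and $\chi_t$ denote the flows associated with $v$.

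Since $\psi=-4\prod\sin(\theta_j/2)$, the set $\psi=0$ cuts the two-dimensional torus into two equilateral triangles. Reflection in a side preserves $v$ and reverses the sign of $\psi$, so it suffices to study the triangle where $\psi>0$. At its vertices $v=0$ and $\p v=0$. Inside it $\log\psi$ is strictly concave. At the center $\psi=h_0=3\sqrt3/2$ and $\n^2\psi=-\frac{h_0}{2}I$. Each level $\psi=h\in(0,h_0)$ is a closed streamline, and its period $T(h)$ is analytic in $h$. We put $T(-h)=T(h)$ and call the levels $0<|h|<h_0$ regular.

Let $y=3-\sum\cos\theta_j\geq0$ and
\[
H=\psi^2,\qquad D=y^2-3H,\qquad E=9-2y,\qquad K=6y-y^2-H .
\]
The function $Z=\sum e^{i\theta_j}=3-y+i\psi$ satisfies $\Delta Z=-Z$, $\n Z\cdot\n Z=3\bar Z-Z^2$ and $2|\n Z|^2=9-|Z|^2=K$. Separating real and imaginary parts we get
\begin{equation}\label{e:id}
4|\n\psi|^2=D,\qquad 4|\n y|^2=3y(4-y)+H,\qquad 2\n\psi\cdot\n y=\psi E .
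\end{equation}
Also $4yE=D+12|\n y|^2$. Hence $y,D,E,K$ are positive on regular levels.

\begin{lemma}\label{l:period}
$T'(h)<0$ for $0<h<h_0$.
\end{lemma}

\begin{proof}
By the divergence theorem, $T'=\int_0^T\diver X\,dt$ for any planar field $X$ with $X\cdot\n\psi=1$. Take $X=4\n\psi/D$, and then $X=2\n y/(\psi E)$. With $d=D-2yE=5y^2-18y-3H$, the identities \eqref{e:id} give
\[
\frac{T'}{2h}=\int_0^T\frac{d}{D^2}\,dt,\qquad 3hT'+T=-\int_0^T\frac{d}{E^2}\,dt .
\]
On the interval $\sqrt3h<y<9/2$ the function $E/D$ is positive and decreasing, while $d$ changes sign exactly once, from minus to plus. Let $\kappa>0$ be the value of $E^2/D^2$ at the zero of $d$. Then $d\,(D^{-2}-\kappa E^{-2})\le0$, and therefore $(\frac1{2h}+3h\kappa)T'+\kappa T\le0$.
\end{proof}

Differentiating $\f_{T(\psi(x))}(x)=x$ we obtain
\begin{equation}\label{e:shear}
\p\f_T=I-T'\,v\otimes\n\psi,\qquad \xi(T)=\xi+T'\,(v\cdot\xi)\,\n\psi .
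\end{equation}
So, over a regular level, the recurrent points of $\chi_t$ are exactly those with $v\cdot\xi=0$, and they are $T$-periodic.

\begin{lemma}\label{l:floquet}
Let $x$ lie on a regular level and let $v(x)\cdot\xi=0$. Then $\det B_T(x,\xi)=1$, and the eigenvalues of $B_T(x,\xi)$ are either negative or of modulus one. If $\xi_3=0$, then $B_T=I$. For some such $(x,\xi)$ there is an eigenvalue less than $-1$.
\end{lemma}

\begin{proof}
If $\xi_3=0$, then $\xi^\perp$ is spanned by $v$ and $e_3\in\Ker W$. So $\pi_\xi W\pi_\xi=0$, and $C_T=\p\f_T=I$ on $F(\xi)$ by \eqref{e:dual} and \eqref{e:shear}. Otherwise we may assume that $\xi=\alpha\n\psi+e_3$ along the orbit, with $\alpha$ constant.

\emph{Step 1: reduction to a Hill equation.} We have $\dot b=-\p v\,b+\dot b_3\,\xi$. Put $q=b\cdot v$ and $m=b\cdot\n\psi$, so that $b_3=-\alpha m$. Using $\Delta\psi=-h$ we find
\[
\dot q=hm,\qquad
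(1+\alpha^2|v|^2)\,\dot m=2b\cdot\frac{d}{dt}\n\psi
=\frac{m}{|v|^2}\frac{d|v|^2}{dt}+\frac{2q}{|v|^2}\,v\cdot\n^2\psi\,v .
\]
By \eqref{e:id}, $v\cdot\n^2\psi\,v=|v|^2\Delta\psi-\frac12\n\psi\cdot\n|v|^2=-\frac3{16}hK$. Hence, with $r=hPm$,
\begin{equation}\label{e:hill}
\dot q=\frac rP,\quad \dot r=-Qq,\qquad\text{where}\quad P=\alpha^2+P_0,\quad P_0=\frac4D,\quad Q=\frac{6HK}{D^2}.
\end{equation}
The derivative $\dot y=v\cdot\n y$ is a nonzero constant multiple of $\prod_{i<j}\sin\frac{\theta_i-\theta_j}2$. So it vanishes only on the medians of the triangle. By symmetry we can choose the origin of time so that, with $l=T/6$, the function $y(t)$ is even and $2l$-periodic, and $f=-\dot y>0$ on $(0,l)$.

Let $(q_1,r_1)$ and $(q_2,r_2)$ solve \eqref{e:hill} with initial data $(1,0)$ and $(0,1)$. Then $q_1r_2-q_2r_1=1$, the functions $q_1,r_2$ are even, and $q_2,r_1$ are odd. So the monodromy over $[-l,l]$ has determinant $1$ and trace
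\begin{equation}\label{e:trace}
\mathcal T=2+4q_2(l)r_1(l)=-2+4q_1(l)r_2(l).
\end{equation}
The matrix $B_T$ is conjugate to the cube of this monodromy. It remains to show that $\mathcal T<2$ always, and that $\mathcal T<-2$ for some $h$ and $\alpha$.

\emph{Step 2: $\mathcal T<2$.} In this step primes denote derivatives in $y$ at fixed $H$. Since $\dot y^2=|\n\psi|^2|\n y|^2-(\n\psi\cdot\n y)^2$, we have $16f^2=Y$ and $\dot f=-Y'/32$, where
\[
Y=12y^3-3y^4-H(6y^2-108y+324)-3H^2 .
\]
Put $\phi=y^3+9Hy-54H$. Expanding both sides verifies the polynomial identities
\begin{align*}
Y''D-2yY'+48HK&=-4\,[D(3y^2-H)+4HyE],\\
6yY-Y'D&=6K\phi,\\
\phi'D-y\phi-8HD&=D(2y^2+H)+6HyE .
\end{align*}
Let $g=fD^{-3/2}$. The second identity says that $\dot g/Q=\phi/(32HD^{1/2})$. The first and the third then give, on $(0,l)$,
\begin{align*}
\frac{d}{dt}(P_0\dot f)+Qf&=-\frac{f}{2D^2}\,[D(3y^2-H)+4HyE]<0,\\
\frac{d}{dt}\Big(\frac{\dot g}{Q}\Big)+\frac g{P_0}&=-\frac{g}{32H}\,[D(2y^2+H)+6HyE]<0 .
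\end{align*}
On the other hand, $\frac d{dt}(P\dot q_2)+Qq_2=0$ and $\frac d{dt}(\dot r_1/Q)+r_1/P=0$, with $P\geq P_0$ and $q_2(0)=r_1(0)=0$. Since $f$ and $g$ have no zeros in $(0,l)$, the Sturm--Picone comparison theorem shows that $q_2$ and $r_1$ have none in $(0,l]$. Thus
\begin{equation}\label{e:signs}
q_2>0,\qquad r_1<0\qquad\text{on }(0,l],
\end{equation}
and $\mathcal T<2$ by \eqref{e:trace}.

\emph{Step 3: instability.} As $h\to h_0$ we have $T\to4\pi/h_0$, and, uniformly on the streamline, $y\to9/2$ and $Q/P_0=-2h\,(v\cdot\n^2\psi\,v)/|v|^2\to h_0^2$. Hence $\int_0^l\sqrt{Q/P_0}\,dt\to2\pi/3$. So we can fix $h$ close to $h_0$, with $y>3$ on the streamline, and then choose $\alpha$ with $\int_0^l\sqrt{Q/P}\,dt=\pi/2$.

For $y>3$ the function $K$ decreases in $y$ and $D$ increases. Therefore $S=\sqrt{PQ}$ increases strictly in $t$ on $[0,l]$. In the variable $\tau=\int_0^t\sqrt{Q/P}\,dt\in[0,\pi/2]$, the system \eqref{e:hill} becomes $q_\tau=r/S$, $r_\tau=-Sq$. Consequently,
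\[
(r\sin\tau-Sq\cos\tau)_\tau=-S_\tau\,q\cos\tau,\qquad
(q\sin\tau+S^{-1}r\cos\tau)_\tau=(S^{-1})_\tau\,r\cos\tau .
\]
Integrate the first identity for $(q_2,r_2)$ and the second for $(q_1,r_1)$. By \eqref{e:signs} we get $r_2(l)<0<q_1(l)$, and so $\mathcal T<-2$.
\end{proof}

Every ergodic measure of the BAS sits over one level of $\psi$. If the level is not regular, the measure sits over a vertex or a center. There $\p v$ is skew-symmetric and $B_t$ is an isometry. On regular levels the exponents are given by Lemma~\ref{l:floquet}. It follows that $M=-\mu>0$, and that all exponents over the invariant set $\Omega_0=\{\xi_3=0\}$ vanish. They also vanish over $\Omega^\perp$, because $v\cdot\xi=0=u_0\cdot\xi$ implies $\xi_3=0$. So $\Sigma_{B^\perp}=\{0\}$ by (C1). By Lemma~\ref{l:period} there are no resonant times. Theorems~\ref{t:annulus} and~\ref{t:gen} now give all the assertions of Theorem~\ref{t:counter} except (a) and (b).

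\section{Absence of eigenvalues near the line $\re z=M$}

We deform the equation into the complex domain across the streamlines. Because $T'\neq0$, this acts as a damping on every mode whose frequency is bounded away from zero. Frequencies close to zero are excluded by the sign of the Floquet multipliers. The deformation method is that of Aguilar and Combes \cite{AC} and Hunziker \cite{Hu}. For shear flows it was used by J\'ez\'equel and Wang \cite{JW}. That analyticity can keep eigenvalues away from the edge of a pseudospectrum is known from \cite{DSZ}, and a hyperbolic PDE whose spectral and growth bounds differ was found by Renardy \cite{Re}.

We work on $\T^3_1$. Let $M(h)\geq0$ be the top exponent of $B$ over the level $\psi=h$. It equals $\inf_{t>0}t^{-1}\log\max_{\psi=h}\|B_t\|$, so it is upper semicontinuous. It vanishes at $h=0,\pm h_0$. Hence there is a smooth function $\beta(h)\geq0$, compactly supported in the set of regular levels, with
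\begin{equation}\label{e:beta}
\beta(h)=1\quad\text{whenever}\quad M(h)\geq M/2 .
\end{equation}
We regard functions of $h$ as functions on the torus, through $h=\psi(x)$.

In each triangle with its center removed there are analytic coordinates $(h,\vartheta)$, $\vartheta\in\R/\Z$, in which $v\cdot\n=T(h)^{-1}\p_\vartheta$. Put $\gamma=-\beta T/T'$. For small real $s$ let $\kappa_s$ be the diffeomorphism $(h,\vartheta,x_3)\mapsto(h+s\gamma(h),\vartheta,x_3)$, extended by the identity, and let
\[
\rho_s=T(h+s\gamma(h))/T(h)=1-s\beta+O(s^2).
\]
The substitution $w\mapsto w\circ\kappa_s$ conjugates $v\cdot\n$ to $\rho_s^{-1}v\cdot\n$, and $\p v$ to $\p v\circ\kappa_s$. With $J_s=(\p\kappa_s)^{-\top}$ and $d_s=\det\p\kappa_s$, it conjugates $\Gamma$ to
\[
\Gamma_s=J_s\big[I+\Gamma(d_sJ_s^\top J_s-I)\Gamma\big]^{-1}\Gamma\,d_sJ_s^\top .
\]
Indeed, $\Gamma_sw=J_s\n g$, where $g$ solves $\diver\big(d_sJ_s^\top(w-J_s\n g)\big)=0$.

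By analyticity, $\rho_s$, $J_s$, $d_s$ and $\p v\circ\kappa_s$ extend holomorphically to small complex $s$, with values in the continuous functions. So the operator $A$ of \eqref{e:A} is conjugated to a family $A_s\in\fA$ that extends holomorphically in norm. This family commutes with translations in $x_3$. Its symbol $a_s$ is real for real $s$, and equals $a$ outside $\supp\beta$. Define
\[
\cL(s,z)=-v\cdot\n+\rho_s(A_s-z),\qquad \cH_k=\{w\in L^2(\T_1^3;\C^3):\p_3w=ikw\}.
\]
The operators $\cL(s,z)$ have the fixed domain $\{w: v\cdot\n w\in L^2\}$ and act in each $\cH_k$. On divergence-free fields in $\cH_k$ we have $\cL(0,z)=L+ick-z$. Call $(k,z)$ a \emph{mode} if $\re z>M/2$ and $\cL(0,z)$ has a nontrivial kernel in $\cH_k$.

\begin{lemma}\label{l:deform}
For fixed $k$, the modes have no accumulation point in the half-plane $\re z>M/2$. There is $\e_0>0$, independent of $k$ and $z$, such that if $(k,z)$ is a mode and $s\in\C$, $|s|(1+|z|)<\e_0$, then $\cL(s,z)$ has a nontrivial kernel in $\cH_k$.
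\end{lemma}

\begin{proof}
Consider the connected set $\mathcal O=\{(s,z):\re z>M/2,\ |s|(1+|z|)<\e_0\}$. Over $\Omega_0$ we have $\|B_t\oplus1\|\le Ce^{Mt/4}$ for $t\geq0$, by (C1). On $\mathcal O$ the symbol $\rho_s(a_s-z)$ differs from $a-z$ by $O(\e_0)$. For small $\e_0$, Gr\"onwall's lemma shows that its cocycle decays exponentially over $\Omega_0$. A singular sequence for $\cL(s,z)$ in $\cH_k$ would have its defect measure carried by $\Omega_0$, by Lemma~\ref{l:defect}(b) with $X=e_3$. This contradicts Lemma~\ref{l:defect}(c).

So $\cL(s,z)$ is semi-Fredholm on $\cH_k$ throughout $\mathcal O$. It is invertible for $s=0$ and large real $z$, hence it is Fredholm of index zero on $\mathcal O$. The analytic Fredholm theorem in $z$ gives the first claim. If $(k,z)$ is a mode with null vector $w$, then $\cL(s,z)(w\circ\kappa_s)=0$ for all small real $s$. By the analytic Fredholm theorem in $s$, the operator is then invertible at no point of the disc $|s|(1+|z|)<\e_0$. Having index zero, it has a kernel there.
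\end{proof}

\begin{proposition}\label{p:finite}
For some $\delta\in(0,M/2)$ there are only finitely many modes with $\re z>M-\delta$.
\end{proposition}

\begin{proof}
Suppose not. Every mode satisfies $\re z\le\|A\|$. So there are distinct modes $(k_j,z_j)$ with
\[
\re z_j\to\lambda\in[M,\infty),\qquad \tau_j=\im z_j\to\tau\in[-\infty,\infty].
\]
If $\tau$ is finite, then $|k_j|\to\infty$ by Lemma~\ref{l:deform}, and any sequence of unit vectors $w_j\in\cH_{k_j}$ is weakly null.

\emph{Case 1: $\tau=\pm\infty$.} Fix $\e\in(0,\e_0)$ and put $s_j=i\e/\tau_j$. For large $j$, Lemma~\ref{l:deform} gives unit vectors $w_j$ with $\cL(s_j,z_j)w_j=0$. Since $s_j\to0$ and $z_j\rho_{s_j}=z_j+\e\beta+o(1)$ uniformly,
\[
(-v\cdot\n+A-\lambda-\e\beta-i\tau_j)w_j\to0 .
\]
Pairing this with smooth fields and dividing by $\tau_j$ shows that $w_j\rightharpoonup0$. Over the level $h$, the exponents of the cocycle of $a-\lambda-\e\beta$ are at most $M(h)-\lambda-\e\beta(h)$. This is negative by \eqref{e:beta}. By (C1) and Lemma~\ref{l:defect}(c) the defect measure vanishes, a contradiction.

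\emph{Case 2: $0<|\tau|<\infty$.} Put $z=\lambda+i\tau$ and $s=i\e/\tau$, where $\e>0$ is small. Lemma~\ref{l:deform} gives unit null vectors $w_j\in\cH_{k_j}$ of $\cL(s,z_j)$. They form a singular sequence for $\cL(s,z)$. As before, it suffices to show that all exponents of the cocycle of $\rho_s(a_s-z)$ are negative. Outside $\supp\beta$ they are at most $M/2-\lambda$.

Over $\supp\beta$ the ergodic measures are carried by the periodic orbits with $v\cdot\xi=0$, which form a compact set. Let $\Phi^s$ be the cocycle of $\rho_sa_s$, and let $e^{T\ell(s)}$ be the spectral radius of $\Phi^s_T$ on such an orbit. Then $\ell(0)\le M$, and the top exponent in question is
\begin{equation}\label{e:top}
\ell(s)-\re(z\rho_s)=\ell(s)-\lambda-\e\beta+O(\e^2).
\end{equation}
On the orbits with $\ell(0)\le M/2$ this is negative for small $\e$, by uniform continuity of the spectral radius.

On the compact set of orbits with $\ell(0)\geq M/2$ we have $\beta=1$. There $\Phi_T^0=B_T\oplus1$ has a simple real dominant eigenvalue, uniformly separated in modulus from the other two. Its continuation is holomorphic in $s$ and real for real $s$, because $a_s$ and $\rho_s$ are. So for imaginary $s$ its modulus changes only at second order, and $\ell(s)=\ell(0)+O(\e^2)$ uniformly. Then \eqref{e:top} is at most $-\e+O(\e^2)<0$.

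\emph{Case 3: $\tau=0$.} The unit null vectors $w_j\in\cH_{k_j}$ of $\cL(0,z_j)$ form a singular sequence for $-v\cdot\n+A-\lambda$. By Lemma~\ref{l:defect}(b),(c) and \eqref{e:beta}, its defect measure $\nu$ is carried by
\[
\mathcal E=\{v\cdot\xi=0,\ \beta>0\}.
\]
Let $\Theta$ be a smooth positive function of $h$ that equals $T$ on $\supp\beta$. The field $\Theta v$ is divergence-free, and $w_j$ is also singular for $-\Theta v\cdot\n+\Theta(A-\lambda)$. Let $U_t=S_tR_t$ be the group of this operator, as in \eqref{e:egorov}. Then $U_1w_j-w_j\to0$. The time-one map of $\Theta v$ is the identity on $\supp\beta$, and so
\[
\beta(R_1-I)w_j\to0 .
\]
Where $v\cdot\xi=0$ we have $\p(\Theta v)^\top\xi=\Theta\,\p v^\top\xi$. So on $\mathcal E$ the bicharacteristics of $\Theta v$ are those of $v$, traversed $T$ times as fast, and the symbol of $R_1$ is $e^{-\lambda T}(B_T\oplus1)$. By Lemma~\ref{l:floquet}, the number $e^{\lambda T}>1$ is not an eigenvalue of $B_T\oplus1$. Hence $\nu(\mathcal E)=0$ by Lemma~\ref{l:defect}(a), again a contradiction.
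\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}, parts (a) and (b)]
Since $\se(L)\subset i\R$, every $z\in\sigma(L)$ with $\re z>M-\delta$ is an eigenvalue. A Fourier component in $x_3$ of an eigenfunction is again an eigenfunction, so $(k,z+ick)$ is a mode for some $k$. This holds for every $N$, because fields on $\T_N^3$ lift to $\T^3_1$. So (a) follows from Proposition~\ref{p:finite}.

The axial wave numbers on $\T^3_N$ are $N$ times those on $\T^3_1$. So for large $N$, among the finitely many modes of Proposition~\ref{p:finite}, only those with $k=0$ can occur. We exclude them by Arnold's energy--enstrophy argument. Let $Lw=zw$ with $\p_3w=0$ and $\re z>0$. Then $(z+v\cdot\n)w_3=0$ and $z\int w=0$. Hence $w=e_3\times\n g$, where $g\in H^1$ has mean zero. The vorticity equation reads
\begin{equation}\label{e:vort}
z\Delta g+v\cdot\n(\Delta g+g)=0 .
\end{equation}
All Lyapunov exponents of $\p\f_t$ vanish, by \eqref{e:shear} and the form of $\p v$ at the stagnation points. So the transport group grows subexponentially on $H^{-1}$, and $z+v\cdot\n$ is injective on $H^{-1}$. It is also invertible on $L^2$. Since $v\cdot\n g\in L^2$, equation \eqref{e:vort} gives $\Delta g\in L^2$.

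Now pair \eqref{e:vort} with $\Delta g+g$. As $v\cdot\n$ is skew-adjoint, we obtain
\[
\re z\,\sum_{\zeta\neq0}|\zeta|^2(|\zeta|^2-1)\,|\hat g(\zeta)|^2=0 .
\]
All nonzero horizontal wave vectors have $|\zeta|\geq1$. So $\Delta g+g=0$, and then \eqref{e:vort} gives $w=0$. This proves that $s(L)\le M-\delta$.

Finally, a point of $\sigma(G_t)$ of modulus greater than $e^{tM}$ would be an eigenvalue of $G_t$, and would come from an eigenvalue of $L$ with real part greater than $M$. There are none, so $\omega(G)=M$.
\end{proof}

\begin{remark}
On the standard torus we have not excluded finitely many eigenvalues with $\re z\geq M$. So the strict inequality $s(L)<\omega(G)$ is proved only on $\T^3_N$ with $N$ large, whereas the failure of the spectral mapping theorem and the inequality $\Sigma_{B^\perp}\neq\Sigma_B$ hold for every $N$. We also do not claim that $s(L)=0$. We do not know whether a spectrally stable steady flow can have an exponentially growing group.
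\end{remark}

\end{document}
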